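\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
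\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\zS}{\boldsymbol{\mathsf{S}}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Lus}{\operatorname{Lus}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Heads of skew Specht modules]{Heads of skew Specht modules, multisegments and Kleshchev multipartitions for KLR algebras in affine type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muth, Nicewicz, Speyer and Sutton attached to each root partition $\pi$ in affine type A a skew Specht module $\zS^{\zeta(\pi)}$ with simple head. We determine this head in the classifications by aperiodic multisegments and by Kleshchev multipartitions, for every rank, level, convex preorder and ground field. Its multisegment is given by a minimum formula in the ribbons of $\zeta(\pi)$. A second minimum formula recovers $\pi$, imaginary part included, from the multisegment. A dictionary between root partitions and Kleshchev multipartitions was previously known in type ${\tt A}^{(1)}_1$. Over $\mathbb C$ we deduce all composition multiplicities of $\zS^{\zeta(\pi)}$, and of every other skew Specht module, in the root partition labelling.
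\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the simple modules of Khovanov--Lauda--Rouquier (KLR) algebras in affine type A. We sharpen the main theorem of Muth, Nicewicz, Speyer and Sutton \cite{MNSS} by computing the heads of their skew Specht modules. This matches the cuspidal classification of simple modules with the classifications by multisegments and by Kleshchev multipartitions.

\subsection{Cuspidal systems and skew Specht modules}\label{introsetup}
Let $e\geq 2$, let $\Bbbk$ be any field, and let $R_\omega$ be the KLR algebra of type ${\tt A}^{(1)}_{e-1}$ over $\Bbbk$, with the conventions of \cite{MNSS}. Modules are finite-dimensional and graded, and we disregard grading shifts. Once a convex preorder $\succeq$ on the positive roots is chosen, the simple $R_\omega$-modules $L(\pi)$ are indexed by \emph{root partitions} $\pi=(\bK,\bnu)$ \cite{Kl,McN,TW}. Here $\bK$ assigns multiplicities $K_\beta$ to the real roots and to $\delta$, with $\sum K_\beta\beta=\omega$, and $\bnu$ is an $(e-1)$-multipartition of $K_\delta$.

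Theorems A and B of \cite{MNSS} provide a skew diagram $\zeta(\pi)$ whose skew Specht module $\zS^{\zeta(\pi)}$ has simple head $L(\pi)$. The diagram consists of $K_\beta$ copies of a ribbon $\zeta(\beta)$ for each real root $\beta$, together with a diagram $\zeta(\bnu)$ in which every node of $\nu^{(t)}$ is dilated to a ribbon $\zeta_t$ with $e$ nodes and $t+1$ rows. The imaginary label is fixed by setting $L(\bnu)=\hd\zS^{\zeta(\bnu)}$. The same theorems give the multiplicity $[\zS^{\zeta(\pi)}:L(\pi')]$ when $\pi'$ has the same $\bK$ as $\pi$.

These results do not say which module $L(\pi)$ is in either of the older classifications. The comparison with Kleshchev multipartitions is raised as a problem in \cite[\S1.6]{MNSS}. Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIM} recently solved it for $e=2$, where there are just two convex preorders, and they list $e>2$ as open. We treat all $e$ and all convex preorders.

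A \emph{segment} is a pair $\seg ab$ of integers $a<b$. Its \emph{length} is $b-a$ and its root is $\alpha_{a,b}=\alpha_{a+1}+\dots+\alpha_b$. We picture it as a column with residues $b,b-1,\dots,a+1$ from top to bottom. A \emph{multisegment} $\fm$ is a formal sum of segments of bounded length, with multiplicities $\fm(a,b)\in\ZZ_{\geq0}$. It is an \emph{$e$-multisegment} if it is invariant under translation by $e$, and $\seg ab_e$ denotes the sum of all such translates of $\seg ab$. An $e$-multisegment is \emph{aperiodic} if it omits some segment of each length. Aperiodic multisegments index the simple modules $D(\fm)$; see \S\ref{crystals}.

\subsection{Imaginary semicuspidal modules}
The preorder $\succeq$ realizes a permutation $\theta=(\theta_1,\dots,\theta_e)$ of the residues \cite[\S4.2]{MNSS}. Give $x\in\ZZ$ the \emph{colour} $\chi(x)=p$ if $x\equiv\theta_p \pmod e$. Then
\[
\alpha_{a,b}\succ\delta\iff\chi(a)<\chi(b).
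\]
Put $X_p=\{x\mid \chi(x)\leq p\}$. The \emph{band} $\fb_p^k$ is the sum of the segments $\seg xy$ in which $x\in X_p$ and $y$ is the $k$th element of $X_p$ after $x$.

\begin{ThmA}
For every $(e-1)$-multipartition $\bnu$ we have $\hd\zS^{\zeta(\bnu)}\cong D(\fb_{\bnu})$, where
\[
\fb_{\bnu}=\sum_{p=1}^{e-1}\sum_k\fb_p^k
\]
and the inner sum runs over the column lengths $k$ of $\nu^{(e-p)}$, with repetition.
\end{ThmA}

We prove this as Theorem~\ref{imag}.

\begin{Example}
The running example of \cite{MNSS} has $e=4$, $\theta=(1,3,0,2)$ and $\bnu=((3^2,1)\mid(2^2)\mid(2))$. Here
\[
\fb_{\bnu}=\fb_3^3+2\fb_3^2+2\fb_2^2+2\fb_1^1
=\seg04_e+5\seg15_e+3\seg37_e+2\seg03_e+2\seg14_e+2\seg35_e .
\]
\end{Example}

\subsection{The head of $\zS^{\zeta(\pi)}$}\label{introhead}
Cut $\zeta(\pi)$ into ribbons, namely the $\zeta(\beta)$ and the dilations of the columns of $\bnu$. Let $\fk_\pi(a,b)$ count those ribbons which have $b-a$ nodes and southwest residue $a+1$. Explicitly,
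\[
\fk_\pi(a,b)=
\begin{cases}
K_{\alpha_{a,b}}&\text{if }\chi(a)\neq\chi(b),\\
\text{the number of columns of length $k$ in }\nu^{(e-\chi(a))}&\text{if }b=a+ke,
\end{cases}
\]
where $\nu^{(0)}=\varnothing$. The $e$-multisegment $\fk_\pi$ determines $\pi$.

We lift $\succeq$ to a total order on segments. Declare $\seg ab>\seg cd$ if $\alpha_{a,b}\succ\alpha_{c,d}$, or if the two roots are equivalent and $(a,b)$ is lexicographically smaller than $(c,d)$.

Fix $N$ and place beads on some of the positions in $[-N,N]$. A \emph{run} goes through the segments with ends in $[-N,N]$ in decreasing order. At $\seg cd$ it exchanges the contents of positions $c$ and $d$, with one permitted exception: if $d$ is occupied and $c$ is vacant, it may instead do nothing, at cost $\fk_\pi(c,d)$. Let $r_\pi(a,b)$ be the least total cost of a run which starts with beads on $[b,N]$ and ends with beads on $[a+1,a+1+N-b]$.

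\begin{ThmB}
Let $\pi$ be a root partition of $\omega$. Put $H=\max\{e,\hgt\omega\}$ and take any $N\geq 50e^4H^2$. Then $\hd\zS^{\zeta(\pi)}\cong D(\fm_\pi)$, where the $e$-multisegment $\fm_\pi$ has no segment longer than $H$, and
\[
\fm_\pi(a,b)=r_\pi(a,b)-r_\pi(a-1,b)-r_\pi(a,b+1)+r_\pi(a-1,b+1)
\]
for $0\leq a<e$ and $a<b\leq a+H$.
\end{ThmB}

This follows from Theorem~\ref{unfold} and Lemma~\ref{runs}.

\subsection{Recovering the root partition}\label{introinv}
Let $J=\{j_1<\dots<j_n\}\subset\ZZ$. A \emph{$J$-pattern} is an array of integers $x_{r,t}$, for $1\leq r\leq t\leq n$, such that $x_{r,r}=j_r$ and $x_{r,t-1}\leq x_{r,t}<x_{r+1,t}$ for $r<t$. Set
\[
M_\fm(J)=\min\sum_{r<t}\fm(x_{r,t},\,x_{r,t}+t-r),
\]
the minimum being taken over all $J$-patterns. For distinct $a,b\notin J$ set
\[
\partial_\fm(J;a,b)=M_\fm(J)+M_\fm(J\cup\{a,b\})-M_\fm(J\cup\{a\})-M_\fm(J\cup\{b\}).
\]
To a segment $\seg ab$ we attach the sets
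\[
C(a,b)=\{x<a\mid\seg xa<\seg ab\}\cup\{x>a\mid\seg ax>\seg ab\},\qquad
C_N(a,b)=\{x\in C(a,b)\mid |x|\leq\chi(x)N\}.
\]
Call $\succeq$ \emph{discrete} if each real root has only finitely many roots on its side away from $\delta$. Any convex preorder can be replaced by a discrete one without changing the diagrams $\zeta(\pi)$ of a given content (Lemma~\ref{approx}). So the hypothesis in the next theorem loses nothing.

\begin{ThmC}
Let $\succeq$ be discrete and let $\fm$ be aperiodic. Then $D(\fm)\cong\hd\zS^{\zeta(\pi)}$, where $\pi$ is determined by
\[
\fk_\pi(a,b)=\partial_\fm\big(C_N(a,b);a,b\big)\qquad(a<b,\ N\gg0).
\]
\end{ThmC}

This is Theorem~\ref{inverse}. Note that one formula produces both the real multiplicities and the partitions $\nu^{(t)}$. Together, Theorems B and C convert root partitions for one convex preorder into root partitions for any other. They also show that the conversion does not depend on $\Bbbk$.

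\begin{Example}
Take $e=2$, $\theta=(0,1)$ and $\seg ab=\seg02$. Then $C_N(0,2)$ is the set of odd integers in $[-2N,2N]$. For $\fm=\seg02_e$ the formula reads $0+1-0-0=1$, and indeed $D(\fm)=L(\bnu)$ with $\bnu=((1))$. For $\fm=\seg02_e+\seg01_e$ it reads $0+4-2-2=0$, and indeed $D(\fm)$ is the real cuspidal module $L(\delta+\alpha_1)$.
\end{Example}

\subsection{Kleshchev multipartitions and decomposition numbers}\label{introklesh}
Let $D^{\blam}$ be the simple head of the Specht module of a Kleshchev multipartition $\blam$. In \S\ref{kleshsec} we attach an $e$-multisegment $\ft_{\blam}$ to $\blam$, by Schensted insertion of the translates of its abacus. In level one, $\ft_{\blam}$ is simply the sum of the columns of $\blam$.

\begin{ThmD}
In any level, $D^{\blam}\cong\hd\zS^{\zeta(\pi)}$ if and only if $\ft_{\blam}=\fm_\pi$. In particular, for discrete $\succeq$ the root partition of $D^{\blam}$ is given by Theorem C with $\fm=\ft_{\blam}$.
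\end{ThmD}

To go from $\pi$ to $\blam$, one computes $\fm_\pi$ by Theorem B. The procedure of Jacon and Lecouvey \cite[\S5]{JL} then finds every Kleshchev multipartition with this multisegment.

For $e$-multisegments $\fn,\fm$ of the same content, consider the corresponding orbits of nilpotent representations of the cyclic quiver. Let $P(\fn,\fm)$ be the total dimension of the stalk, at the orbit $\fn$, of the intersection cohomology complex of the closure of the orbit $\fm$. These numbers are given by affine Kazhdan--Lusztig polynomials at $1$ \cite[\S11]{Lu}.

Write the columns of a skew diagram $\btau$ as segments $\seg{a_t}{b_t}$. Let $\mathfrak S_{\btau}$ be the group of permutations of the columns which preserve each connected component. For $w\in\mathfrak S_{\btau}$ put $w\btau=\sum_t\seg{a_{w(t)}}{b_t}_e$, omitting summands with $a_{w(t)}=b_t$. If $a_{w(t)}>b_t$ for some $t$, we interpret $P(w\btau,\fm)$ as $0$.

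\begin{ThmE}
Let $\Bbbk=\mathbb C$. For every skew diagram $\btau$ and every root partition $\pi'$ of its content,
\[
[\zS^{\btau}:L(\pi')]=\sum_{w\in\mathfrak S_{\btau}}\sgn(w)\,P(w\btau,\fm_{\pi'}).
\]
\end{ThmE}

For $\btau=\zeta(\pi)$ this gives all the ungraded multiplicities left undetermined by \cite[Theorem B]{MNSS}. The new ingredient in Theorem E is the formula for $\fm_{\pi'}$. Theorems D and E are proved in \S\ref{lastsec}.

\subsection{Methods and earlier work}
The real multiplicities $K_\beta$ can be computed recursively by Saito reflections \cite{BKT,MT,TW}, and we rely on the KLR form of this fact, due to Tingley and Webster. The idea of unrolling affine type A into large finite type A comes from Naito, Sagaki and Saito \cite{NSS}. The function $M_\fm$ and the shape of the formula in Theorem C come from the Chamber Ansatz of Berenstein, Fomin and Zelevinsky \cite{BFZ}. The proof of Lemma~\ref{strip} is modelled on the face crystals of \cite{TW}. Proposition~\ref{schensted} is a variant of known passages between multipartitions and multisegments \cite{AJL,Ge,JL}.

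What we add is the treatment of the imaginary part. We identify it in Theorem A, we encode it in the periodic array $\fk_\pi$ so that finite type formulas apply, and we detect it using the colour-dependent truncations $C_N(a,b)$.

\section{Multisegment combinatorics}

Throughout, $j$ denotes an integer and $i$ a residue class modulo $e$. We write $s_j$ for the transposition of $j-1$ and $j$, and $s_i=\prod_{j\in i}s_j$. We also consider multisegments \emph{on} a finite set $W\subset\ZZ$, meaning that all ends lie in $W$. When convenient we identify $W$ with an interval, preserving order.

\subsection{Crystal operators}\label{crystals}
The \emph{$j$-signature} of $\fm$ is formed as follows. For $a$ increasing up to $j-1$, write $\fm(a,j)$ signs $-$ followed by $\fm(a,j-1)$ signs $+$, with the convention $\fm(j-1,j-1)=\infty$. These signs are said to have \emph{position} $a$. Repeatedly cancel adjacent pairs $+-$, and let $\eps_j^*(\fm)$ be the number of surviving signs $-$. The operator $\tf_j^*$ changes the first surviving $+$ to $-$, so it replaces some $\seg a{j-1}$ by $\seg aj$. The operator $\te_j^*$ changes the last surviving $-$ to $+$.

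Conjugating by the \emph{mirror} $\seg ab\mapsto\seg{-b}{-a}$ and reindexing gives $\eps_j,\tf_j,\te_j$, which move left ends between $j$ and $j-1$. Each statement below has a mirror image, in which starred and unstarred operators are exchanged and convex orders are reversed. On $e$-multisegments, an operator with index $i$ acts at all $j\in i$ at once.

With these operators the aperiodic multisegments form the crystal $B(\infty)$ of type ${\tt A}^{(1)}_{e-1}$, and Kashiwara's involution exchanges the two families \cite[Theorem 4.1]{LTV}, \cite[Theorem 4.1]{JL}. The simple modules form the same crystal, with $\tf_iL=\hd(L\circ L(i))$ and $\tf_i^*L=\hd(L(i)\circ L)$ \cite{LV}. We let $D(\fm)$ be the simple module corresponding to $\fm$. The same holds in type ${\tt A}_{|W|-1}$ for multisegments on $W$ \cite{CT,Va}.

Put
\[
\sigma_j=\te_j^{\max}(\tf_j^*)^q,\qquad \sigma_j^*=(\te_j^*)^{\max}\tf_j^{\,q}\qquad(q\gg0),
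\]
and define $\sigma_i,\sigma_i^*$ likewise. Thus $\sigma_j$ is $(\te_j^*)^{\max}$ followed by Saito's reflection \cite{Sa1}; see \cite[\S1.1]{TW}. Saito's reflection is invertible, so
\begin{equation}\label{undo}
\fm=(\tf_j^*)^{\eps_j^*(\fm)}\sigma_j^*\sigma_j\fm ,
\end{equation}
and likewise for $i$. Operators, starred or not, whose indices $j$ differ by at least $2$ commute.

Two multisegments \emph{agree on} an interval if they give the same multiplicity to each segment with an end in that interval.

\begin{Lemma}\label{local}
Let $\fm$ be an $e$-multisegment with lengths at most $l$, and let $\fn$ agree with $\fm$ on $[-R,R]$. Let $y$ be one of $\tf^{\,q}$, $(\tf^*)^q$, $\te^{\max}$, $(\te^*)^{\max}$. Apply $y_j$ to $\fn$ for all $j$ in a subset of $i$ which contains $i\cap(-R,R]$. The result agrees with $y_i\fm$ on $[-R+l+2,R-l-2]$.
\end{Lemma}

\begin{proof}
Suppose that $y$ is starred. Then $y_j$ reads and changes only segments with right end $j-1$ or $j$. So the two results have the same segments with right end in $(-R,R)$. A segment of either result with left end in $[-R+l+2,R-l-2]$ has length at most $l+1$, so it is one of these. The unstarred case is the mirror image.
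\end{proof}

\subsection{Nests of ladders}
A \emph{ladder} is an order-preserving bijection $g\colon U\to V$ between subsets of $\ZZ$, with $g(u)-u$ nonnegative and bounded. Its multisegment is the sum of the $\seg u{g(u)}$ with $g(u)>u$. A \emph{nest} is a finite sequence of ladders $g_t\colon U_t\to V_t$ with $U_1\subseteq U_2\subseteq\cdots$ and $V_1\subseteq V_2\subseteq\cdots$. Its multisegment is the sum of those of its ladders.

There is an order-preserving bijection $V\to s_jV$ which fixes all points other than $j-1,j$. To \emph{replace $V$ by $s_jV$} in a ladder means to compose with this bijection, and similarly for $U$.

\begin{Lemma}\label{nest}
Let $\fm$ be the multisegment of a nest.
\begin{enumerate}
\item Suppose that each $V_t$ containing $j-1$ contains $j$, and each $g_t$ fixing $j$ fixes $j-1$. Then $\eps_j^*(\fm)$ is the number of $t$ with $j\in V_t$ and $j-1\notin V_t$, and $(\te_j^*)^{\max}$ replaces each $V_t$ by $s_jV_t$.
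\item Suppose that each $U_t$ and each $V_t$ containing $j$ contains $j-1$. Then $\eps_j^*(\fm)=0$, and $\sigma_j$ replaces each $U_t$ by $s_jU_t$ and each $V_t$ by $s_jV_t$.
\end{enumerate}
If the ladders commute with translation by $e$, the same holds for $i$ in place of $j$.
\end{Lemma}

\begin{proof}
In both cases each $g_t$ fixing $j$ fixes $j-1$. So a ladder with $j-1,j\in V_t$ contributes to the $j$-signature either nothing or a \emph{pair}: a $+$ at position $u$ and a $-$ at position $u'$, where $u<u'$ are consecutive in $U_t$. A ladder with just one of $j-1,j$ in $V_t$ contributes a \emph{single} sign, at a position in $U_t$. If it fixes $j-1$, we regard this sign as one of the infinitely many $+$ at position $j-1$.

A ladder of the second kind precedes every ladder of the first kind in the nest. Hence no single sign has position strictly between the two positions of a pair. Equal signs at one position are interchangeable, so at each position we may list the paired signs $-$, then the single signs, then the paired signs $+$. No single sign now separates a pair. Therefore the pairs cancel completely, and the single signs remain.

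In (1) the single signs are all $-$, which proves (1). If copies of $\seg{j-1}j$ are added to $\fm$, they give further single signs $-$, and $(\te_j^*)^{\max}$ deletes these copies.

In (2) the single signs are all $+$. So $\eps_j^*(\fm)=0$, and $(\tf_j^*)^q$ replaces each $V_t$ by $s_jV_t$ and adds copies of $\seg{j-1}j$. If a new ladder fixes $j-1$, then $j\in V_t$, so both $j-1$ and $j$ lie in $V_t$, and the ladder also fixes $j$. The mirror image of (1) therefore applies. It shows that $\te_j^{\max}$ replaces each $U_t$ by $s_jU_t$ and deletes the added copies.

In the periodic case, apply each half of the argument at all $j\in i$ at once.
\end{proof}

The bands in $\fb_{\bnu}$ form a nest with $U_t=V_t$ among the sets $X_p$. Their definition makes sense for any finite rearrangement $\chi$ of a periodic colouring, and we write $\fb_{\bnu}(\chi)$ to show the colouring.

\begin{Corollary}\label{bands}
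If $\chi(j-1)<\chi(j)$, then $\eps_j^*(\fb_{\bnu}(\chi))=0$ and $\sigma_j\fb_{\bnu}(\chi)=\fb_{\bnu}(\chi s_j)$. If $\chi(j-1)>\chi(j)$, the same holds for $\eps_j$ and $\sigma_j^*$. For periodic $\chi$ we may replace the index $j$ by its class $i$.
\end{Corollary}

\section{Convex preorders and Lusztig data}

\subsection{Approximating convex preorders}
The lifted order on segments is \emph{convex}: for $a<x<b$, the segment $\seg ab$ lies strictly between $\seg ax$ and $\seg xb$. This follows from convexity of $\succeq$, unless $a,x,b$ have the same colour, in which case it is a property of the lexicographic order.

The next lemma is standard; compare the approximation by one-row orders in \cite{MT}. We include a proof because we need the bound on heights.

\begin{Lemma}\label{approx}
\leavevmode
\begin{enumerate}
\item Let $H\geq e$. Every convex preorder agrees, on roots of height at most $H$, with a discrete one having the following property. The real roots of height at most $H$ lie in the union of an initial set $F$ and a final set $G$, both consisting of real roots of height less than $eH$. In particular $|F|+|G|<e^2H$.
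\item The inversions of any reduced word, in their natural order, are the greatest roots of some convex preorder.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Regard sets of roots as sets of segments. Call a set \emph{closed} if it contains $\seg ab$ whenever it contains $\seg ax$ and $\seg xb$, and \emph{coclosed} if its complement is closed. The finite sets of roots with both properties are the inversion sets of the affine Weyl group, and inclusion is the weak order. The closure of a coclosed set is coclosed, as one sees by locating $x$ in a chain of concatenated segments from $a$ to $b$.

For $\beta\succ\delta$, the set of roots $\succeq\beta$ of height at most $H$ is coclosed. Its closure $F_{H,\beta}$ contains only roots $\succeq\beta$. Their heights are less than $eH$, because colours increase strictly along a chain. Let $F=F_H$ be the largest of the sets $F_{H,\beta}$. These sets, followed by $F_{H+1},F_{H+2},\dots$, form a chain of inversion sets. Refining the chain gives an infinite reduced word, which enumerates the roots $\succ\delta$ and lists those of height at most $H$ in the given order. Treat the roots $\prec\delta$ symmetrically, and put the imaginary roots in between. Every initial set of the resulting preorder is closed and coclosed, so the preorder is convex.

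(2) Choose a generic linear form $h$ which is positive exactly on the inversion set. Order the roots by $h(\beta)/\hgt\beta$, and then reorder the inversion set according to the word.
\end{proof}

For $H=\max\{e,\hgt\omega\}$, the construction of $\zeta(\pi)$ in \cite[\S9.1]{MNSS} compares only roots of height at most $H$. So the replacement in (1) changes neither $\zeta(\pi)$, nor $L(\pi)$, nor $\chi$.

\subsection{Reflecting semicuspidal decompositions}
Every simple module is uniquely the head of a product of simple semicuspidal modules, taken in strictly decreasing order of their roots. The greatest root of $\succeq$ is a simple root $\alpha_i$. Let $\succeq^i$ be the convex preorder in which $\alpha_i$ is least and $s_i\beta\succeq^i s_i\gamma\iff\beta\succeq\gamma$ for $\beta,\gamma\neq\alpha_i$. Its colouring is $\chi s_i$.

\begin{Proposition}[{\cite[\S2]{TW}}]\label{TW}
Let $\alpha_i$ be the greatest root and let $L$ be simple. Then $\alpha_i$ has multiplicity $\eps_i^*(L)$ in the semicuspidal decomposition of $L$. Deleting this factor and applying $\sigma_i$ to each of the others gives the semicuspidal decomposition of $\sigma_iL$ for $\succeq^i$. The mirror statement holds for the least root, and both statements hold in finite type.
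\end{Proposition}

\subsection{Finite type}\label{finite}
Let $W$ be finite, and let $>$ be a convex total order on its segments. The multiplicities in the semicuspidal decomposition of $D(\fm)$ form a multisegment $\Lus_>(\fm)$. By Proposition~\ref{TW} and \cite{Sa1}, this is the Lusztig datum of $\fm$ for the reduced word corresponding to $>$. For any multisegment $\fm$ and finite set $J$, put
\[
\psi_\fm(J)=\sum_{b\in J}\sum_{a<b}\fm(a,b)-M_\fm(J).
\]
We use the following known facts.
\begin{itemize}
\item[(L1)] The map $\Lus_>$ is a bijection. It is the identity for the lexicographic order $\seg12>\seg13>\dots>\seg23>\cdots$ \cite{CT,Va}.
\item[(L2)] The map $\Lus_>$ depends only on the relative order of segments with a common end. A braid move replaces three consecutive multiplicities $(x,y,z)$ by $(y+z-m,\,m,\,x+y-m)$, where $m=\min\{x,z\}$ \cite{Lu}.
\item[(L3)] The module with a given Lusztig datum is the head of an ordered product of cuspidal modules. By definition, the cuspidal module of a segment depends only on the order of its subsegments.
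\item[(L4)] Let $J\subseteq W$. Suppose that every $\seg ab$ with $a\notin J$, $b\in J$ is greater than every $\seg ab$ with $a\in J$, $b\notin J$. Then
\[
\psi_\fm(J)=\sum_{a<b,\ a\notin J,\ b\in J}\Lus_>(\fm)(a,b).
\]
This is the tropical form of the formulas in \cite[\S2]{BFZ}; see also \cite{Sa2}.
\end{itemize}

\section{Imaginary semicuspidal modules}

\subsection{Gelfand--Graev words}
Let $\bg_p=i_1\cdots i_e$ be the word obtained by reading the rows of $\zeta_{e-p}$ from the top down, for $1\leq p<e$. By the description of these ribbons in \cite[\S5.1]{MNSS},
\begin{equation}\label{ggorder}
\text{the residue of $x$ precedes that of $x+1$ in $\bg_p$}\iff\chi(x)\leq p.
\end{equation}
Put $\bg_p^{(m)}=i_1^m\cdots i_e^m$. The Gelfand--Graev word $\bg^{\bmu}$ is the concatenation of the words $\bg_p^{(m)}$, where $p$ runs from $e-1$ down to $1$ and $m$ runs through the rows of $\mu^{(e-p)}$ in order.

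By \cite[\S5.3]{MNSS}, $\bg^{\bmu}$ is a word of $\zS^{\zeta(\bmu)}$, and it is a word of $\zS^{\zeta(\bnu)}$ only if $\bnu$ dominates $\bmu$. By \cite[Theorem B]{MNSS}, every composition factor $L(\bnu)$ of $\zS^{\zeta(\bmu)}$ has $\bnu$ dominated by $\bmu$. Hence
\begin{equation}\label{ggword}
\bg^{\bmu}\text{ is a word of }L(\bmu).
\end{equation}

Note that $\fb_{\bnu}$ is aperiodic, since none of its segments starts at a point of colour $e$.

\begin{Lemma}\label{strip}
Let $n$ be the length of the first row of $\nu^{(e-p)}$, and let $\bnu^-$ be obtained by deleting this row. Suppose that $\bg_p^{(m)}\boldsymbol v$ is a word of $D(\fb_{\bnu})$. Then $m\leq n$, and if $m=n$ then $\boldsymbol v$ is a word of $D(\fb_{\bnu^-})$.
\end{Lemma}

\begin{proof}
We begin with a general remark. Let $L=\hd(L(\beta^n)\circ L')$, where $\beta$ is real and all roots in the decomposition of $L'$ are smaller than $\beta$ in some convex preorder. Words of $L$ are shuffles of words of the two factors. A prefix of a word of $L(\beta^n)$ is a sum of roots at most $\beta$, and a prefix of a word of $L'$ is a sum of roots smaller than $\beta$. By convexity, a prefix of content $m\beta$ therefore uses no letter from $L'$. So $m\leq n$, and if $m=n$ then the rest of the word is a word of $L'$.

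Choose $c<d<c+e$ with $\chi(c)=p+1$ and $\chi(d)=p$. Put $\beta_1=\alpha_{c,d}$ and $\beta_2=\alpha_{d,c+e}$. By \eqref{ggorder}, commuting distinct non-adjacent letters turns $\bg_p^{(m)}$ into $\boldsymbol u_1\boldsymbol u_2$, where $\boldsymbol u_t$ has content $m\beta_t$. Such commutations preserve the set of words of a module. Let $\chi'$ be $\chi$ with the colours $p$ and $p+1$ interchanged.

Sort the points of $[c,d]$, and of its translates by $e\ZZ$, into decreasing order of colour, by exchanging neighbours whose colours increase. No exchange involves both $c$ and $d$, so the colours of each exchanged pair increase for $\chi'$ as well. At the end, $c$ and $d$ occupy neighbouring places $j-1$ and $j$. The sorting word followed by the reflection at $j$ is reduced, and its last inversion is $\beta_1$. Choose a convex preorder beginning with these inversions, by Lemma~\ref{approx}(2).

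We compute the decomposition of $D(\fb_{\bnu})$ for this preorder by Proposition~\ref{TW}. By Lemma~\ref{nest}(2), the roots before $\beta_1$ have multiplicity zero. By Lemma~\ref{nest}(1), $\beta_1$ has multiplicity $n$, the number of bands on $X_p$. Apply $(\te^*)^{\max}$ at the class of $j$, and undo the sorting with the mirror image of Lemma~\ref{nest}(2). We obtain
\[
D(\fb_{\bnu})=\hd\big(L(\beta_1^n)\circ D(\fn)\big),
\]
as in the remark. Here $\fn$ is the multisegment of a nest whose ladders on $X_{p'}$ are unchanged for $p'\neq p$. The $n$ ladders on $X_p$ now have target $\{x\mid\chi'(x)\leq p\}$.

Repeat the argument for $\fn$, sorting $[d,c+e]$ according to $\chi'$. The hypothesis on fixed points in Lemma~\ref{nest}(1) holds again. Indeed, the unchanged bands have no fixed points, and the other $n$ ladders do not contain $c+e$ in their domain $X_p$. So, for a second convex preorder,
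\[
D(\fn)=\hd\big(L(\beta_2^n)\circ D(\fn')\big).
\]
In $\fn'$ the $n$ ladders map $X_p$ to $X_p$ again, so they are bands. The total length of each, over one period, has dropped by $(d-c)+(c+e-d)=e$. Thus each $\fb_p^k$ has become $\fb_p^{k-1}$, and $\fn'=\fb_{\bnu^-}$. Now apply the remark to $\boldsymbol u_1$, and then to $\boldsymbol u_2$.
\end{proof}

\begin{Theorem}\label{imag}
We have $L(\bnu)\cong D(\fb_{\bnu})$ for every $(e-1)$-multipartition $\bnu$.
\end{Theorem}

\begin{proof}
We may assume that $\succeq$ is discrete. Reflect repeatedly in the greatest root. By Proposition~\ref{TW} and Corollary~\ref{bands}, every root $\succ\delta$ has multiplicity zero in the decomposition of $D(\fb_{\bnu})$. By symmetry, so has every root $\prec\delta$. Hence $D(\fb_{\bnu})\cong L(\bnu^\dagger)$ for some $\bnu^\dagger$ of the same size as $\bnu$.

The segments of $\fb_{\bnu}$ starting at colour $e-1$ determine $\nu^{(1)}$. After subtracting the corresponding bands we can read off $\nu^{(2)}$, and so on. So $\bnu\mapsto\bnu^\dagger$ is injective, and permutes the multipartitions of each size.

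Order multipartitions lexicographically, comparing first components first. We claim that if $\bg^{\bmu}$ is a word of $D(\fb_{\bnu})$ then $\bmu\leq\bnu$. Let $\mu^{(e-p)}$ be the first nonempty component of $\bmu$, with first row of length $m$. If an earlier component of $\bnu$ is nonempty, the claim is clear. Otherwise Lemma~\ref{strip} gives $m\leq n$. If $m<n$ we are done, and if $m=n$ we delete both rows and use induction on the size.

By \eqref{ggword}, the claim gives $\bnu^\dagger\leq\bnu$ for all $\bnu$. A permutation of a finite totally ordered set with this property is the identity.
\end{proof}

\subsection{Reduction to the imaginary case}\label{reduction}
From now on $\fm_\pi$ denotes the aperiodic multisegment with $L(\pi)\cong D(\fm_\pi)$. Let $\alpha_i$ be the greatest root. Define a root partition $\pi^i$ for $\succeq^i$ by deleting $\alpha_i$ from $\pi$, applying $s_i$ to the other real roots, and keeping $\bnu$. Proposition~\ref{TW}, Theorem~\ref{imag} and Corollary~\ref{bands} give the following.

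\begin{Corollary}\label{step}
We have $\eps_i^*(\fm_\pi)=K_{\alpha_i}$ and $\sigma_i\fm_\pi=\fm_{\pi^i}$. Moreover $\fk_{\pi^i}(s_ia,s_ib)=\fk_\pi(a,b)$ whenever $\alpha_{a,b}\neq\alpha_i$.
\end{Corollary}

Call the passage from $\pi$ to $\pi^i$ a \emph{forward step}. Its mirror image, at the least root, is a \emph{backward step}. Suppose that $\succeq$, $F$ and $G$ are as in Lemma~\ref{approx}(1), with $H=\max\{e,\hgt\omega\}$. The \emph{reduction} of $\pi$ consists of $|F|$ forward steps, then $|F|+|G|$ backward steps, then $|G|$ forward steps. It has fewer than $2e^2H$ steps, and the product of its reflections is the identity. It returns to $\succeq$ and erases all real roots from $\pi$, so it turns $\fm_\pi$ into $\fb_{\bnu}$.

\section{Heads of skew Specht modules}

\subsection{Runs in finite type}
The next lemma is an instance of the path method of \cite{BFZ}.

\begin{Lemma}\label{runs}
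Let $\fn$ be a multisegment on $[-N,N]$, and let $>$ be a convex order on its segments. Define runs using this order and the costs $\Lus_>(\fn)$. For $-N\leq a<b\leq N$, the least cost of a run from $[b,N]$ to $[a+1,a+1+N-b]$ is $\sum_{c\leq a,\,d\geq b}\fn(c,d)$.
\end{Lemma}

\begin{proof}
Draw the wiring diagram of $>$. The wires $-N,\dots,N$ start at levels $1,\dots,2N+1$, and $\seg cd$ is the crossing of wires $c$ and $d$. Put the beads on the wires. An exchange at a crossing keeps every bead at its level, while a payment moves a bead down one level. So runs are the families of disjoint paths which compute a fixed minor of the product of the matrices $1+t_{c,d}E_{h,h+1}$, where $h,h+1$ are the levels of the crossing $\seg cd$.

This product is unchanged by commutation moves. It is also unchanged by a braid move combined with the substitution
\[
(x,y,z)\mapsto\Big(\frac{yz}{x+z},\ x+z,\ \frac{xy}{x+z}\Big),
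\]
whose tropicalization is the map in (L2). Hence the least cost does not depend on the order. By (L1) we may take the lexicographic order, with costs $\fn$.

The crossings now come in rounds $c=-N,-N+1,\dots$. In round $c$, wire $c$ rises through all wires $d>c$. A bead descends at most one level per round, and every bead must descend $a+N+1$ levels in all. The $n$th round involves no level above $2N+2-n$, so the top bead must descend in each round $c\leq a$. This forces all the other beads to do the same. Thus there is only one run, and in it the bead on wire $d\geq b$ pays $\fn(c,d)$ for each $c\leq a$.
\end{proof}

\subsection{Unrolling a root partition}
For finite $W\subset\ZZ$, let $\fn_\pi^W$ be the multisegment on $W$ whose Lusztig datum, for the lifted order, is the restriction of $\fk_\pi$ to $W$. We keep $H=\max\{e,\hgt\omega\}$ and $N\geq50e^4H^2$.

\begin{Lemma}\label{base}
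If $\pi$ involves no real roots and $W=[-N,N]$, then $\fn^W_\pi$ agrees with $\fb_{\bnu}$ on $[-N+H,N-H]$.
\end{Lemma}

\begin{proof}
To each column of length $k$ in $\nu^{(e-p)}$ attach a finite ladder. Its domain is $X_p\cap W$ without the $k$ largest points of colour $p$, and its target is $X_p\cap W$ without the $k$ smallest points of colour $p$. Ordered by increasing $p$ and then by decreasing $k$, these ladders form a nest. Since $ke\leq H$, its multisegment $\fn$ agrees with $\fb_{\bnu}$ on $[-N+H,N-H]$. We show that $\fn=\fn_\pi^W$.

The segments $\seg ab$ with $\chi(a)<\chi(b)$ come first in the lifted order. Reflect in them one at a time. Each reflection exchanges two neighbours with increasing colours. By Lemma~\ref{nest}(2), the corresponding multiplicity is zero, and the result is the nest defined in the same way from the new colouring.

At the end the colours decrease weakly along $W$, so each colour class is an interval. The ladder attached to $(p,k)$ is now $x\mapsto x+k$ on the interval of colour $p$, and is the identity elsewhere. So the multisegment of the nest is exactly the restriction of $\fk_\pi$, transported by the reflections.

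The reflected order is lexicographic on each colour interval, and modules supported on different intervals commute. By (L1) and (L3), this multisegment is its own Lusztig datum. Proposition~\ref{TW} now shows that the Lusztig datum of $\fn$ is the restriction of $\fk_\pi$.
\end{proof}

\begin{Theorem}\label{unfold}
For every root partition $\pi$ of $\omega$, the multisegment $\fn_\pi^{[-N,N]}$ agrees with $\fm_\pi$ on $[0,e]$.
\end{Theorem}

\begin{proof}
The segments of $\fk_\pi$ have length at most $H$. By (L3), neither multisegment changes if we replace $\succeq$ by the preorder of Lemma~\ref{approx}(1). Carry out the reduction of \S\ref{reduction}, starting with $W=[-N,N]$ and replacing $W$ by $s_iW$ at each step. At the end $W$ is $[-N,N]$ again.

Consider a forward step at $\alpha_i$, and put $K=K_{\alpha_i}$. The segments $\seg{j-1}j$ of $W$ with $j\in i$ come first in the lifted order, each with multiplicity $K$. Reflect in all of them, and relabel by the order-preserving bijection $W\to s_iW$. The resulting order differs from the lift of $\succeq^i$ only in how it breaks ties between segments with no common end. By Proposition~\ref{TW}, Corollary~\ref{step} and (L2), the resulting multisegment is $\fn_{\pi^i}^{s_iW}$. So \eqref{undo} gives, up to the relabelling,
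\[
\fn_\pi^W=\prod_j(\tf_j^*)^K\prod_j(\te_j^*)^{\max}\prod_j\tf_j^{\,q}\;\fn_{\pi^i}^{s_iW},
\qquad
\fm_\pi=(\tf_i^*)^K(\te_i^*)^{\max}\tf_i^{\,q}\;\fm_{\pi^i}
\]
for all large $q$. Backward steps are the mirror image.

Now retrace the reduction from its end. The relabellings move only points within $2e^2H$ of $\pm N$. By Lemma~\ref{base} and Theorem~\ref{imag}, the two multisegments initially agree on $[-R,R]$ with $R=N-3e^2H$, and their segments there have length at most $H$. We apply Lemma~\ref{local} fewer than $6e^2H$ times. Each application raises the greatest length by at most one, so each lowers $R$ by at most $H+6e^2H+2\leq7e^2H$. At the end $R\geq N-3e^2H-42e^4H^2>e$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\hd\zS^{\zeta(\pi)}\cong L(\pi)$ by \cite[Theorem B]{MNSS}. The bound on lengths holds because $\fm_\pi$ has content $\omega$. By Lemma~\ref{runs}, the stated second difference of $r_\pi$ is the multiplicity of $\seg ab$ in $\fn_\pi^{[-N,N]}$. By Theorem~\ref{unfold}, this equals $\fm_\pi(a,b)$.
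\end{proof}

\section{Root partitions from multisegments}

\subsection{Patterns and reflections}
In this subsection $\fm$ is any multisegment on $\ZZ$. All segments in a $J$-pattern lie between $\min J$ and $\max J$. If $J$ is an interval there is only one $J$-pattern, and $M_\fm(J)$ counts the segments of $\fm$ with both ends in $J$.

The function $M$ is invariant under the mirror. Indeed, in terms of the right ends $y_{r,t}=x_{r,t}+t-r$, the pattern inequalities read $y_{r,t-1}<y_{r,t}\leq y_{r+1,t}$.

\begin{Lemma}\label{psi}
Let $J$ be finite, with indicator function $1_J$.
\begin{enumerate}
\item If $1_J(j)\geq1_J(j-1)$, then $\psi_\fm(J)=\psi_{\sigma_j\fm}(s_jJ)+\eps_j^*(\fm)\big(1_J(j)-1_J(j-1)\big)$.
\item Suppose that the lengths in $\fm$ are at most $l$, and $[y-l,y)\subseteq J\subseteq(-\infty,y)$. Then $\psi_\fm(J\cup\{y\})=\psi_\fm(J)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
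(1) Neither side changes if we discard all segments not contained in a long enough interval $W$. Choose an arrangement of $W$ in which the elements of $J$ come first and $j$ comes before $j-1$. It has a reduced word beginning with $s_j$, which we extend to a reduced word of the longest element. The corresponding convex order begins with $\seg{j-1}j$, and it satisfies the hypothesis of (L4) for $J$. The reflected order satisfies that hypothesis for $s_jJ$. Compare the two sums in (L4), using Proposition~\ref{TW}.

(2) Let $n=|J|+1$. Every $(J\cup\{y\})$-pattern restricts to a $J$-pattern, and every $J$-pattern extends, by putting $x_{r,n}=x_{r,n-1}$. In any extension the inequalities force $x_{r,n}=y-(n-r)$ when $n-r\leq l$, and the other new entries contribute zero. So $M_\fm$ increases by exactly $\sum_a\fm(a,y)$.
\end{proof}

We call $J$, $J\cup\{a\}$, $J\cup\{b\}$ and $J\cup\{a,b\}$ the \emph{four sets} of $(J;a,b)$.

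\begin{Corollary}\label{invariance}
If each of the four sets which contains $j-1$ contains $j$, then
\[
\partial_\fm(J;a,b)=\partial_{\sigma_j\fm}(s_jJ;s_ja,s_jb).
\]
If each of them which contains $j$ contains $j-1$, the same holds with $\sigma_j^*$. For an $e$-multisegment we may replace the index $j$ by $i$, provided the hypothesis holds for all $j\in i$.
\end{Corollary}

\begin{proof}
Additive functions of $J$ have zero second difference, so the first claim follows from Lemma~\ref{psi}(1). The second is its mirror image. By Lemma~\ref{local}, on any given finite interval $\sigma_i\fm$ agrees with the result of applying finitely many of the $\sigma_j$ with $j\in i$. This gives the third claim.
\end{proof}

\subsection{The inversion formula}

\begin{Theorem}\label{inverse}
Let $\succeq$ be discrete. For every root partition $\pi$ and every segment $\seg ab$, we have $\fk_\pi(a,b)=\partial_{\fm_\pi}(C_N(a,b);a,b)$ for $N\gg0$.
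\end{Theorem}

\begin{proof}
Put $J=C_N(a,b)$ and $W_N=\{x\mid|x|\leq\chi(x)N\}$. We may assume that $[a,b]\subseteq[-N,N]$. Observe that
\begin{equation}\label{slope}
x\in W_N,\quad \chi(y)>\chi(x),\quad|x-y|\leq N\quad\Longrightarrow\quad y\in W_N .
\end{equation}

\emph{Case 1: $\beta=\alpha_{a,b}$ is real.} By convexity, $C(a,b)$ also equals
\[
\{x<b\mid\seg xb<\seg ab\}\cup\{x>b\mid\seg bx>\seg ab\}.
\]
So the statement is symmetric under the mirror, and we may assume that $\beta\succ\delta$.

Take a forward step for each of the finitely many roots $\succ\beta$. The product $w$ of these reflections inverts exactly the segments with root $\succ\beta$. We have $w(a)=j-1$ and $w(b)=j$ for some $j$. By the definition of $C(a,b)$, we also have $wC(a,b)=(-\infty,j-2]$.

Each step exchanges points $x<y$, named by their original places, with $\chi(x)<\chi(y)$ and $w(y)<w(x)$. If $x$ lies in one of the four sets of $(C(a,b);a,b)$, then so does $y$. By \eqref{slope}, the same is true for $(J;a,b)$ once $N$ is large. Corollaries~\ref{step} and~\ref{invariance} therefore give
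\[
\partial_{\fm_\pi}(J;a,b)=\partial_{\fn}(J';j-1,j),\qquad J'=wJ,
\]
where $\fn$ does not depend on $N$ and $\eps_j^*(\fn)=K_\beta$.

The set $J'\subseteq(-\infty,j-2]$ contains an interval ending at $j-2$, whose length grows with $N$. By Lemma~\ref{psi}(2), $\psi_\fn$ takes the same value on $J'$, $J'\cup\{j-1\}$ and $J'\cup\{j-1,j\}$. By both parts of that lemma,
\[
\psi_\fn(J'\cup\{j\})=K_\beta+\psi_{\sigma_j\fn}(J'\cup\{j-1\})=K_\beta+\psi_{\sigma_j\fn}(J')=K_\beta+\psi_\fn(J').
\]
Since $\psi_\fn+M_\fn$ is additive, $\partial_\fn(J';j-1,j)=K_\beta$, as required.

\emph{Case 2: $b=a+ke$.} Put $p=\chi(a)$. Then
\[
C(a,b)=\{x\mid\chi(x)>p\}\cup\{a+e,a+2e,\dots,b-e\}.
\]
This set depends only on $\chi$, so we may use the preorder of Lemma~\ref{approx}(1). Each step of the reduction in \S\ref{reduction} exchanges points of different colours, whose original places are less than $eH$ apart. By \eqref{slope}, for $N\geq eH$ the point of higher colour lies in each of the four sets containing the point of lower colour. In a forward step the higher colour is on the right, and in a backward step it is on the left. So Corollary~\ref{invariance} applies at every step, and
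\[
\partial_{\fm_\pi}(J;a,b)=\partial_{\fb_{\bnu}}(J;a,b).
\]

We finish with finitely many reflections which are not periodic. Split the complement of $J\cup\{a,b\}$ into the set $A$ of points less than $a$ and the set $B$ of points greater than $a$. Rearrange $\ZZ$ in the order
\[
A,\quad a,\quad J,\quad b,\quad B,
\]
keeping the order within $A$, $J$ and $B$. Only finitely many pairs are inverted, and they are of two kinds.
\begin{itemize}
\item A point $x\in J$ passes $a$ or $b$. Then $x\notin[a,b]$, so $\chi(x)>p$.
\item A point $x\in J\cup\{b\}$ passes a point $y\in A\cup B$, which lies between $x$ and $a$. We claim that $\chi(y)<\chi(x)$. If $\chi(x)=p$, then $y$ lies between $a$ and $b$ but not in $J$, so $\chi(y)<p$. If $\chi(y)\geq\chi(x)>p$, then $|y|\leq\max\{|x|,|a|\}\leq\chi(y)N$, which would put $y$ in $J$.
\end{itemize}
In both cases the two colours differ, and the point of higher colour lies in each of the four sets containing the other point.

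Write the rearrangement as a reduced product of transpositions $s_j$. At each of them apply $\sigma_j$ if the colours increase, and $\sigma_j^*$ if they decrease. By Corollary~\ref{invariance}, $\partial$ is unchanged. By Corollary~\ref{bands}, the final multisegment is $\fb_{\bnu}(\tilde\chi)$ for the rearranged colouring $\tilde\chi$.

Let $\tilde a,\tilde b$ be the new places of $a,b$. The four sets are now the open, half-open and closed intervals between $\tilde a$ and $\tilde b$. So $\partial$ is the multiplicity of $\seg{\tilde a}{\tilde b}$ in $\fb_{\bnu}(\tilde\chi)$. The band $\fb_{p'}^{k'}$ contains this segment exactly when $p'\geq p$ and $k'=|X_{p'}\cap J|+1$. For $p'>p$ this is impossible when $N$ is large. For $p'=p$ it means that $k'=k$. Hence $\partial$ is the number of columns of length $k$ in $\nu^{(e-p)}$, which is $\fk_\pi(a,b)$.
\end{proof}

\section{Kleshchev multipartitions and decomposition numbers}\label{lastsec}

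\subsection{The multisegment of a Kleshchev multipartition}\label{kleshsec}
Let $\blam$ be a Kleshchev multipartition of multicharge $(\kappa_1,\dots,\kappa_\ell)$. List its removable $i$-nodes as $-$ and its addable $i$-nodes as $+$, from the first component to the last and from top to bottom. Cancel adjacent pairs $-+$. By the modular branching rule \cite{Ar2,EM}, the operator $\te_i$ acts on $D^{\blam}$ by removing the first surviving $-$ node.

Let $B^r=\{\kappa_r+\lambda^{(r)}_x-x\mid x\geq1\}$, and take $n\gg N\gg0$. Form a word as follows. For $r=1,\dots,\ell$, and within each $r$ for $t=-N,\dots,N$, list in increasing order the integers $\leq n$ which are not in $B^r+te$. Apply Schensted row insertion to this word, using the reverse of the usual order on $\ZZ$. Number the rows of the tableau $n,n-1,\dots$ from the top.

An entry $a<b$ in row $b$ defines a segment $\seg ab$, so the tableau defines a finite multisegment. Let $\ft_{\blam}$ be the $e$-multisegment which has the same multiplicities for $0\leq a<e$. In level one the word is already the column reading word of a tableau, and $\ft_{\blam}$ is the sum of the columns of $\blam$.

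\begin{Proposition}\label{schensted}
We have $D^{\blam}\cong D(\ft_{\blam})$.
\end{Proposition}

\begin{proof}
Any family of partitions $\mu^{r,t}$ of charges $\kappa_r+te$ defines a word, a tableau and a multisegment in the same way. We say that the node in row $x$ and column $y$ of a partition of charge $\kappa$ lies on \emph{diagonal} $\kappa+y-x$. Adding a node on diagonal $j$ changes a letter $j$ of the word to $j-1$.

The usual crystal operators on words read $j-1$ as $-$ and $j$ as $+$, and cancel pairs $-+$. They commute with Schensted insertion. On tableaux they induce the operators $\te_j,\tf_j$ of \S\ref{crystals}, whenever they are defined; see \cite{CT}.

Call the family \emph{$R$-close} to $\blam$ if each $\mu^{r,t}$ has the same nodes on the diagonals $-R,\dots,R$ as $\lambda^{(r)}$ has when given charge $\kappa_r+te$. Here $N$ is large compared with $R$. We prove by induction on $|\blam|$ that there is a constant $c$ such that the multisegment of any $R$-close family agrees with the label of $D^{\blam}$ on $[-R+c,R-c]$. The proposition is the case where the family consists of the translates themselves.

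Suppose that $\blam$ is empty. Raising operators only remove nodes, so raising the word to highest weight uses no $\te_j$ with $|j|\leq R$. Hence no segment of its multisegment involves $\alpha_j$ with $|j|\leq R$, and $c=1$ works.

Otherwise choose $i$ with $\blam^-=\te_i\blam\neq0$. For $j\in i$ with $|j|<R$, the signs of the word at $j$ reduce to those of the $i$-nodes of $\blam$, in the same order. This is because increasing $t$ moves the relevant node down $\lambda^{(r)}$. Applying all these $\te_j$ therefore gives a family which is $(R-1)$-close to $\blam^-$. Use the induction hypothesis for this family, then apply the $\tf_j$ and Lemma~\ref{local}.
\end{proof}

Theorem D follows from Proposition~\ref{schensted} and Theorems B and C.

\subsection{Composition multiplicities}
For an $e$-multisegment $\fn$, let $Z(\fn)$ be an induction product of one-dimensional column modules, one for each summand $\seg ab_e$ of $\fn$. Over $\mathbb C$ we have
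\begin{equation}\label{ginzburg}
[Z(\fn):D(\fm)]=P(\fn,\fm).
\end{equation}
This is the multiplicity formula for affine Hecke algebras \cite{Ar1,CG}, transported to KLR algebras by \cite{BK}. That the geometric labelling of simple modules coincides with the crystal labelling is proved in \cite{AJL}.

\begin{proof}[Proof of Theorem E]
By \eqref{ginzburg} and Theorem B, it suffices to prove the Jacobi--Trudi identity
\[
[\zS^{\btau}]=\sum_{w\in\mathfrak S_{\btau}}\sgn(w)\,[Z(w\btau)],
\]
in which terms with some $a_{w(t)}>b_t$ are zero. Characters of simple modules are linearly independent \cite{KL}, so we may compare characters.

A basis of $Z(w\btau)$ is indexed by the ways of moving particles from $b_t$ down to $a_{w(t)}$, one particle and one step at a time. A step from $j$ to $j-1$ contributes the residue of $j$ to the word. Suppose that two particles from the same connected component meet. Exchanging their subsequent steps at the first such meeting is an involution, which preserves the word and changes $\sgn(w)$.

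The remaining terms have $w=1$. They correspond to the standard $\btau$-tableaux, with their residue sequences as words. These tableaux index a basis of $\zS^{\btau}$ \cite[\S6.3]{MNSS}.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\seg ab$, $\seg ab_e$, $\alpha_{a,b}$ & a segment, the sum of its translates, its root & \S\ref{introsetup}\\
$\chi$, $X_p$, $\fb_p^k$, $\fb_{\bnu}$ & colours and bands & \S1.2\\
$\fk_\pi$, $r_\pi$ & the ribbon count of $\zeta(\pi)$, the least cost of a run & \S\ref{introhead}\\
$M_\fm$, $\partial_\fm$, $C_N(a,b)$ & data in the inversion formula & \S\ref{introinv}\\
$D(\fm)$, $\sigma_j$, $\sigma_j^*$ & simple modules, Saito reflections & \S\ref{crystals}\\
$\Lus_>$, $\psi_\fm$ & Lusztig data in finite type & \S\ref{finite}\\
$\fm_\pi$ & the multisegment of $\hd\zS^{\zeta(\pi)}$ & \S\ref{reduction}\\
$\ft_{\blam}$ & the multisegment of $D^{\blam}$ & \S\ref{kleshsec}
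\end{tabular}
\end{center}

\end{document}
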